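# Linear and unitary time evolution from an interacting clock that never stops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gemsheim and Rost [Phys. Rev. Lett. **131**, 140202 (2023)] obtained a time-dependent Schrödinger equation from a stationary state of a system coupled to its clock. Their potential is built from that state, so the equation carries no superposition principle. We prove that a single Schrödinger equation, with a Hermitian and state-independent potential, governs all stationary states of a given energy and admits every initial condition. It suffices that the rate $i[H,T]$ of an ideal clock is bounded, is bounded below by a positive constant, and has a bounded commutator with the reading $T$. The coupling $V$ need not be weak or local in clock time. The conditional states enter weighted with a metric, whose existence and invertibility recent unitary formulations assume and we derive. The resulting threshold $\|[V,T]\|<\hbar$ is sharp, and so is the exponent in our bound on the metric. We also treat clocks of bounded energy.

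---

Quantum theory treats time as an external parameter, although every reading of time is taken from a physical system. The relational approach removes the parameter and recovers evolution from the correlations between a system and a clock in a stationary state. This can be done exactly if the two do not interact [1–3], and approximately if the clock is semiclassical [4,5]. Exact treatments of an interacting clock have followed two routes. Smith and Ahmadi [6] found an equation that is linear but nonlocal in time, and whose solutions can be non-unitary [7,8]. Gemsheim and Rost [9] found a time-local equation with a Hermitian potential. That potential depends on the global state, so two histories and their superposition generally obey three different equations.

Recent work has brought the two routes closer. Rijavec [10] showed that the conditional states of an ideal clock evolve unitarily precisely when the clock's rate commutes with both its reading and the Hamiltonian, up to equivalence of constraints and pathological cases. Chataignier and Smith [11] obtained a unitary Schrödinger equation more generally by weighting the conditional states with a Faddeev–Popov operator (see also Ref. [12]). They assume that the group average of the projector onto a clock reading is well defined and invertible. This includes the assumption that the state at one reading determines the whole history. Their construction also allows the resulting states to fill only a subspace of the system's Hilbert space.

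Here we derive existence, invertibility and completeness from conditions on the Hamiltonian that can be checked without solving any equation. The essential condition is that the clock never stops. We first obtain a time-local linear equation, then its unitary form, and then a bound on the non-unitarity of the unweighted states. Our tool is a positive commutator, as in Mourre's spectral theory [13,14]. For couplings that commute with the clock Hamiltonian, the result has a counterpart in the factorization of monotone self-adjoint operator functions [15]. Initial value problems with retarded or small time-nonlocal potentials have been studied in Ref. [16].

We set $\hbar=1$ and start, as in Ref. [9], from

$$
(H-E)\Psi=0,\qquad H=H_S+H_C+V. \tag{1}
$$

For now the clock is ideal. The global Hilbert space is $L^2=L^2(\mathbb R;\mathcal H_S)$, the reading $T$ multiplies by $t$, and $H_C=-i\partial_t$. The conditional state of the system is $\Psi(t)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ in the global space, and $\langle\cdot,\cdot\rangle_S$ and $|\cdot|$ in the separable space $\mathcal H_S$.

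We assume that $H$ is self-adjoint on the domain of the self-adjoint operator $H_0=H_S+H_C$, which is true for every bounded Hermitian $V$. The rate of the clock [7,10] is $\alpha=i[H,T]=1+i[V,T]$, with commutators understood as quadratic forms. Our conditions are

$$
\text{(i)}\quad 0<a\le\alpha\le b<\infty,\qquad\qquad \text{(ii)}\quad \beta\equiv\|[\alpha,T]\|<\infty, \tag{2}
$$

where $a$ and $b$ are numbers.

Condition (i) holds whenever $\|[V,T]\|<1$. A bounded term $v(T)$, which acts on the system at definite readings, does not enter $\alpha$ and may be arbitrarily strong. If $V$ connects only readings at most $\ell$ apart, Bernstein's inequality for the band-limited function $\sigma\mapsto e^{-i\sigma T}Ve^{i\sigma T}$ gives $\|[V,T]\|\le\ell\|V\|$ and $\beta\le\ell^2\|V\|$. In that case $\ell\|V\|<1$ implies both conditions.

We pass to the interaction picture, $\Psi(t)=e^{-i(H_S-E)t}\psi(t)$. This transformation commutes with $T$ and preserves (2), so we keep the symbols $V$ and $\alpha$. It turns $H-E$ into $C=-i\partial_t+V$, which is self-adjoint on the Sobolev space $\mathcal D$ with norm $\|u\|_{\mathcal D}^2=\|u\|^2+\|\dot u\|^2$. By the closed graph theorem, this norm is equivalent to $\|u\|+\|Cu\|$.

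We call $f$ a test function if $f$ and $Tf$ lie in $\mathcal D$. For such $f$ the definition of $\alpha$ gives $TCf=CTf+i\alpha f$. With $r=r_z=(T-z)^{-1}$ and non-real $z=x+iy$, it follows that

$$
Cr=rC+i\,r\alpha r\quad\text{on }\mathcal D. \tag{3}
$$

The solutions of (1) are not normalizable. We admit all $\psi$ with $\int|\psi(t)|^2(1+t^2)^{-1}dt<\infty$, which includes every bounded history. For such $\psi$ and $F\in L^2$, the equation $C\psi=F$ means $\langle Cf,\psi\rangle=\langle f,F\rangle$ for all test functions. These are exactly the elements of $r^\dagger\mathcal D$. By (3) and self-adjointness, $C\psi=F$ is therefore equivalent, for any non-real $z$, to

$$
u\equiv r\psi\in\mathcal D,\qquad Cu=rF+i\,r\alpha u. \tag{4}
$$

In particular, $\psi$ is continuous and has a locally square integrable derivative. By a *global state* we mean an admissible solution with $F=0$.

Our first step uses only condition (i). For real $s$ define

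$$
A_sw=iC(T-s)w \tag{5}
$$

on all $w\in L^2$ for which the right side lies in $L^2$. We claim that $A_s$ has an everywhere defined inverse and that

$$
2\,\mathrm{Re}\langle w,A_sw\rangle=\langle w,\alpha w\rangle,\qquad \|A_s^{-1}\|\le 2/a. \tag{6}
$$

To prove this, set $s=0$. The operator $D=(CT+TC)/2$ is symmetric on test functions, and $A_0=iD^\dagger+\alpha/2$ by the definition of the adjoint. It suffices to approximate every $w$ in the domain of $A_0$ by test functions in the graph norm. For then $D^\dagger$ is self-adjoint, and both $A_0$ and its adjoint have real part $\alpha/2\ge a/2$, which gives (6).

Let $F=CTw$. The contractions $j_y=-iy\,r_{iy}$ tend strongly to $1$ as $y\to\infty$, while $r_{iy}T$ tends strongly to $0$. By (4), $Tj_yw\in\mathcal D$ and

$$
CTj_yw=j_yF+i\,j_y\alpha\,r_{iy}Tw\;\to\;F .
$$

We may thus assume $Tw\in\mathcal D$. Now take a smooth function $n$ that vanishes near $0$ and equals $1$ for $|t|\ge1$. Then $w_\delta=n(t/\delta)w$ is a test function, and

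$$
\partial_t(Tw_\delta)=n(t/\delta)\,\partial_t(Tw)+(t/\delta)\,n'(t/\delta)\,w\;\to\;\partial_t(Tw)
$$

in $L^2$ as $\delta\to0$. Hence $w_\delta\to w$ and $CTw_\delta\to CTw$, which proves (6).

We can now prescribe the system state $\phi$ at the reading $s$. Let $g(t)=e^{-|t-s|/Y}$ with any $Y>0$. If a global state has $\psi(s)=\phi$, Hardy's inequality shows that $w=(\psi-g\phi)/(T-s)$ lies in $L^2$. The constraint becomes $A_sw=-iCg\phi$, so

$$
\psi=g\phi+(T-s)w,\qquad w=-iA_s^{-1}Cg\phi . \tag{7}
$$

Conversely, (7) defines a global state for every $\phi$. This state is continuous, and $w\in L^2$ forces $\psi(s)=\phi$. Thus *each system state occurs at each reading in exactly one global state*.

The correspondence is uniformly bounded in both directions. For $u=r_{s+i}\psi$ we have $|\psi(s)|=|u(s)|\le\|u\|_{\mathcal D}$. Equation (4) bounds $\|u\|_{\mathcal D}$ by a multiple of $\|u\|$, and (7) with $Y=1$ bounds $\|u\|$ by a multiple of $|\psi(s)|$. Hence

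$$
c^{-1}|\psi(s)|\le\|r_{s+i}\psi\|\le\|r_{s+i}\psi\|_{\mathcal D}\le c\,|\psi(s)| \tag{8}
$$

with $c$ independent of $s$ and $\psi$. The relation $\psi(t)=W(t,s)\psi(s)$ therefore defines bounded invertible operators with $W(t,s)W(s,s')=W(t,s')$. Moreover, $\|W(t,s)-1\|\le \mathrm{const}\,|t-s|^{1/2}$ for $|t-s|\le1$. In differential form,

$$
i\dot\psi(t)=K(t)\psi(t),\qquad K(t)=i\,[\partial_tW(t,0)]\,W(0,t). \tag{9}
$$

The nonlocal equation of Ref. [6] is thus equivalent to a local one whose generator does not depend on the state.

For a finite-dimensional system, $K$ is locally square integrable and (9) holds almost everywhere. In infinite dimension, our statements on propagators hold as they stand. For their differential forms we assume in addition that $V$, $[V,H_0]$ and $[\alpha,H_0]$ are bounded. Then (4) also bounds $\|\dot u\|_{\mathcal D}$, so that $W$ is continuously differentiable in operator norm.

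In general $K$ is not Hermitian. In the second step we use condition (ii) to find the conserved scalar product. Let $C\psi_j=F_j$ for $j=1,2$. Then

$$
\langle r^\dagger\psi_1,\alpha\,r\psi_2\rangle=i\langle r^\dagger\psi_1,F_2\rangle-i\langle F_1,r\psi_2\rangle . \tag{10}
$$

To see this, insert (4), taken at $z$ and $\bar z$, into $\langle r^\dagger\psi_1,Cr\psi_2\rangle=\langle Cr^\dagger\psi_1,r\psi_2\rangle$. Since $\partial_zr=r^2$, the result says that both sides of (10) have the same derivative in $z$. Both sides also vanish as $|y|\to\infty$, because $\|r\psi_j\|\to0$.

For $y>0$ and $u_j=r\psi_j$, consider the rate averaged over a Lorentzian window of width $y$ around the reading $x$,

$$
Q_z(\psi_1,\psi_2)=\frac y\pi\,\langle u_1,\alpha u_2\rangle . \tag{11}
$$

The operator $Z=1+2iyr$ is unitary and obeys $Z^\dagger r=r^\dagger$. Differentiation gives $\pi\partial_yQ_z=\frac12\langle u_1,(\alpha Z+Z^\dagger\alpha)u_2\rangle$. If the factors stood in the opposite order, the two terms would be the left side of (10) at $z$ and at $\bar z$. Therefore

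$$
\pi\,\partial_yQ_z=\langle u_1,Bu_2\rangle+\langle\rho\psi_1,iF_2\rangle+\langle iF_1,\rho\psi_2\rangle , \tag{12}
$$

where $\rho=(r+r^\dagger)/2$ and $B=\frac12([\alpha,Z]+[Z^\dagger,\alpha])$. From $[\alpha,r]=-r[\alpha,T]r$ we get $\|B\|\le2\beta/y$.

For a nonzero global state, (12) implies $|\partial_y\ln Q_z(\psi,\psi)|\le\tau/y^2$ with $\tau=2\beta/a$. This is integrable at infinity. Hence the limit $J=\lim_{y\to\infty}Q_z$ exists, defines a Hermitian form by polarization, and satisfies

$$
e^{-\tau/y}J(\psi,\psi)\le Q_z(\psi,\psi)\le e^{\tau/y}J(\psi,\psi). \tag{13}
$$

The limit does not depend on $x$, since the ratio of $r_{x+iy}$ to $r_{x'+iy}$ tends uniformly to $1$. We may regard $J$ as the probability flux along the axis of clock readings. By (8) and (13),

$$
J(\psi_1,\psi_2)=\langle\psi_1(t),\eta(t)\psi_2(t)\rangle_S \tag{14}
$$

defines a positive metric $\eta(t)$ on $\mathcal H_S$, and $\eta$ and $\eta^{-1}$ are bounded uniformly in $t$. In particular, every global state is bounded.

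The left side of (14) does not contain $t$. Hence $U(t,s)=\eta(t)^{1/2}W(t,s)\eta(s)^{-1/2}$ is unitary, as is familiar for time-dependent metrics [17], and $\eta(t)=W(0,t)^\dagger\eta(0)W(0,t)$ is as regular as $W$. Leaving the interaction picture with $\varphi(t)=e^{-iH_St}\eta(t)^{1/2}\psi(t)$, we arrive at

$$
i\frac{d\varphi}{dt}=[H_S+V_S(t)]\,\varphi,\qquad V_S(t)=e^{-iH_St}\;i[\partial_tU(t,0)]\,U(0,t)\;e^{iH_St}. \tag{15}
$$

We have proved the central statement of this Letter. *Under conditions (i) and (ii), for every energy $E$ and every reading $t$, the linear map $\Psi\mapsto\varphi(t)$ is unitary from the space of global states, with scalar product $J$, onto all of $\mathcal H_S$. All histories share one unitary propagator. In differential form they obey (15), whose Hermitian potential depends only on $H$ and $E$.*

The form $J$ is the physical scalar product obtained by averaging over the invariance group $e^{i\lambda(H-E)}$ [11,18], as we show next. For $f$ with $f,Tf\in L^2$ we claim

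$$
\psi_f\equiv\lim_{\epsilon\downarrow0}\int d\lambda\;e^{i\lambda C-\epsilon|\lambda|}f\ \text{ is a global state},\qquad J(\psi,\psi_f)=\langle\psi,f\rangle \tag{16}
$$

for every global state $\psi$. The limit is meant weakly in the norm $\|r_i\,\cdot\|$. The first part of the argument is an energy estimate of the kind used in Ref. [14].

The integral equals $\xi_++\xi_-$, where $\xi_\pm=(\epsilon\pm iC)^{-1}f$ and $iC\xi_\pm=\pm(f-\epsilon\xi_\pm)$. Equation (3) gives $i[C,Tj_y]=j_y\alpha j_y$, and letting $y\to\infty$ yields

$$
T\xi_\pm=(\epsilon\pm iC)^{-1}(Tf\pm\alpha\xi_\pm). \tag{17}
$$

Thus $\xi_\pm$ are test functions, and $\langle\psi,f-\epsilon\xi_\pm\rangle=0$. Also $\mathrm{Re}\langle\xi_\pm,f-\epsilon\xi_\pm\rangle=0$. We integrate (12) from $y$ to infinity, where $Q_z(\xi_\pm,\xi_\pm)$ and $Q_z(\psi,\xi_\pm)$ vanish, and use these two relations. With $\theta_\pm=\frac12\mp\frac1\pi\arctan\frac{T-x}{y}$ we obtain

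$$
Q_z(\xi_\pm,\xi_\pm)+2\epsilon\langle\xi_\pm,\theta_\pm\xi_\pm\rangle=2\,\mathrm{Re}\langle\xi_\pm,\theta_\pm f\rangle+R_\pm, \tag{18a}
$$

$$
Q_z(\psi,\xi_\pm)=\langle\psi,\theta_\pm(f-\epsilon\xi_\pm)\rangle+R'_\pm . \tag{18b}
$$

Let $M$ be the supremum of $Q_z(\xi_\pm,\xi_\pm)$ over all $x$ and all $y\ge y_0=1+2\tau$. It is finite for each $\epsilon$. For $y\ge y_0$ the remainders, which come from $B$, obey $|R_\pm|\le\tau M/y$ and $|R'_\pm|\le\mathrm{const}\sqrt M/y$. Equation (18a) then gives

$$
M\le4\int|\xi_\pm||f|\,dt\le4\,\|r_{iy_0}\xi_\pm\|\,\|(T-iy_0)f\|\le\mathrm{const}\sqrt M .
$$

So $M$, $\|r_{iy_0}\xi_\pm\|$ and $\epsilon\|\xi_\pm\|^2=\mathrm{Re}\langle\xi_\pm,f\rangle$ stay bounded as $\epsilon\to0$. By (17), so does $\epsilon^{3/2}\|T\xi_\pm\|$.

Next take $x=\mp y^2$ in (18a). As $y\to\infty$, $\theta_\pm$ tends pointwise to zero, so the right side tends to zero uniformly in $\epsilon$. On the other hand, $\theta_\pm\ge\frac12$ for $\pm t\le-y^2$, and $\xi_\pm$ is bounded in $L^2$ on every fixed finite interval. It follows that $\epsilon\int_{\pm t<0}|\xi_\pm|^2dt\to0$.

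Now fix $z=iy$. On the other half-line $\theta_\pm$ decays like $1/|t|$, so $\epsilon\|\theta_\pm\xi_\pm\|^2\to0$. Carlson's inequality $(\int|h|\,dt)^2\le2\pi\|h\|\,\|Th\|$ then gives $\epsilon\int|\theta_\pm\xi_\pm|\,dt\to0$. Since $\psi$ is bounded, the terms containing $\epsilon\xi_\pm$ drop out of (18b).

Any weak limit point $\psi_f$ of $\xi_++\xi_-$ is a global state, because $C(\xi_++\xi_-)\to0$ in $L^2$. Adding the two equations (18b) gives $Q_{iy}(\psi,\psi_f)=\langle\psi,f\rangle+O(1/y)$. The limit $y\to\infty$ determines $\psi_f$ uniquely and proves (16).

Every global state $\psi$ is such a group average: take for $f(t)$ the product of $\eta(t)\psi(t)$ and a bump function of unit integral. Equations (14) and (16) also give the kernel

$$
\langle t|\,2\pi\delta(C)\,|s\rangle=W(t,s)\,\eta(s)^{-1}. \tag{19}
$$

On global states labeled by their value at $t$, the group average of $|t\rangle\langle t|$ therefore acts as $\eta(t)^{-1}$. This is the operator that Ref. [11] assumes to exist and be invertible, and $\varphi$ is the weighted conditional state introduced there.

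How far can the unweighted states depart from unitarity? For bounded $V$ the answer is governed by the contrast of the rate, $k=(b-a)/(b+a)$. We take $k>0$ and follow the Poisson average $p(y)=(y/\pi)\|r\psi\|^2$ of a global state from small to large $y$. Without loss of generality, $x=0$ and $|\psi(0)|=1$, so that $p\to1$ as $y\to0$. Differentiation and (10) give

$$
\pi\,p'(y)=\mathrm{Re}\langle r^\dagger\psi,(1-\mu\alpha)\,r\psi\rangle \tag{20}
$$

for every real $\mu$. The choice $\mu=2/(a+b)$ makes $\|1-\mu\alpha\|\le k$, and hence

$$
|\,y\,\partial_y\ln p\,|\le k . \tag{21}
$$

At small $y$ we choose $\mu=1$ instead. The bounded function $e^{-i\sigma T}Ve^{i\sigma T}$ has the derivative $e^{-i\sigma T}(\alpha-1)e^{i\sigma T}$, which forces $a\le1\le b$. Thus $\|\alpha-1\|\le b-a\le2bk$. We use (7) with $Y=k/\|V\|$ and split $r\psi=rg\phi+rTw$. Since $\|Cg\phi\|\le2/\sqrt Y$,

$$
\|rg\phi\|\le\sqrt{\pi/y},\qquad\|Trg\phi\|\le\sqrt Y,\qquad\|rTw\|\le\frac{4}{a\sqrt Y}.
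$$

The same bounds hold with $r^\dagger$. In the term of (20) that contains $g\phi$ twice we write out $\alpha-1=i[V,T]$, and in the other three terms we use its norm. With $q=b/a$ this gives

$$
\pi|p'(y)|\le k\left[18q\sqrt{\frac{\pi}{yY}}+\frac{32q^2}{Y}\right].
$$

Integration up to $y_1=Y/(50q)^2$ yields $|p(y_1)-1|\le k/2$, so $|\ln p(y_1)|\le k$. From there we use (21) up to $y_2=\max(y_1,\tau/k)$. At $y_2$ we apply $ap\le Q_z\le bp$ and (13). Altogether,

$$
\frac a\Gamma\le\eta(t)\le b\,\Gamma,\qquad\Gamma=\left[e^2\max\!\left(1,\frac{5000\,b^2}{a^3}\,\frac{\beta\|V\|}{k^2}\right)\right]^{k}. \tag{22}
$$

This bound does not depend on $t$, $E$, $H_S$ or the dimension of the system. It implies $\|W(t,s)\|\le\Gamma\sqrt{b/a}$, so non-unitarity cannot accumulate, however long the clock runs. If $V$ is scaled by a small coupling constant, $\eta-1$ is at most of first order in that constant, uniformly in time.

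The metric is simple if the rate is a continuous function $\alpha(t)$ of the reading. Then $\beta=0$, so $Q_z$ does not depend on $y$, and the limit $y\to0$ gives $\eta(t)=\alpha(t)$. For $V=v(T)$ we recover $V_S(t)=v(t)$. For a time dilation $V=G\otimes H_C$ with $\|G\|<1$, bounded $H_S$ and $E=0$, the Hamiltonian in (15) is $(1+G)^{-1/2}H_S(1+G)^{-1/2}$, whether or not $G$ commutes with $H_S$.

This case also provides a converse. Suppose that a linear evolution takes the form (15), with $V_S$, $\eta$, $\eta^{-1}$ and $\dot\eta$ bounded. In the interaction picture its solutions are those of the constraint $\eta^{1/2}(-i\partial_t+V_S)\eta^{1/2}$, whose rate $\eta$ obeys (2). Within this class, our conditions are necessary up to the equivalence of constraints used in Ref. [10].

We now relax the idealizations of the clock, taking the system to be finite-dimensional. First, one may project onto a normalizable clock state, as in Ref. [9]. For a nonnegative wave packet supported within $\delta$ of the reading $t$, the projection is $N(t)\psi(t)$, where $N(t)$ is an average of $e^{-i(H_S-E)t'}W(t',t)$ over $|t'-t|\le\delta$. By the continuity estimate after (8), $N(t)$ is uniformly invertible for small $\delta$. Equations of the form (9) and (15) follow for the projected states, with the metric $(N^\dagger)^{-1}\eta N^{-1}$.

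Second, let the clock energies $\omega$ fill only a closed interval or half-line $I$, with projector $\Pi$. We work in the Schrödinger picture and assume that the spectrum of $E-H_S$ lies in the interior of $I$. Then $L(\omega)=\omega+H_S-E$ is invertible outside $I$. If $V$, extended by zero, obeys (2), the Fourier transform of every global state satisfies $L\hat\Psi=0$ outside $I$. All global states then contain only allowed clock energies, and our results apply unchanged.

The measurement couplings $V=\Pi\,v(T)\,\Pi$ of Ref. [8] do not fade out at the edges of $I$ and need a separate argument. Let $v$ be a bounded Hermitian pulse of finite duration and *arbitrary strength*. The constraint reads $(H_0-E)\Psi=-\Pi v\Psi$. Let $\Psi_0$ be the free solution with value $\phi$ at $s$, and let $A^0_s=i(H_0-E)(T-s)$. As before, the solutions with $\Psi(s)=\phi$ are $\Psi=\Psi_0+(T-s)w$, where $w\in L^2$ and

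$$
\left[A_s^0+i\,\Pi\,(T-s)\,v(T)\right]w=-i\,\Pi\,v\Psi_0 . \tag{23}
$$

If $A^0_sw\in\Pi L^2$, then $(i\partial_\omega-s)\hat w=0$ on the half-lines outside $I$, and square integrability gives $w\in\Pi L^2$. Thus $A_s^0$ is invertible on $\Pi L^2$, where its real part is $1/2$ by (6). The second operator in (23) is bounded and anti-Hermitian on this space. It can be switched on continuously without changing the real part, so invertibility persists. Hence (23) has exactly one solution, and a time-local equation of the form (9) holds.

To find the metric, write $\Psi=\Psi_1+\zeta$ with $\zeta=(H_0-E)^{-1}(1-\Pi)v\Psi\in\mathcal D$. Then $(H_0-E)\Psi_1=-v\Psi$. So $|\Psi_1(t)|^2$ is constant before and after the pulse, and it changes across the pulse by $2\,\mathrm{Im}\langle\Psi-\zeta,v\Psi\rangle=0$. We take this common value, $\lim_{|t|\to\infty}|\Psi(t)|^2$, as $J$.

If $J=0$, then $\Psi_1$ has compact support and $\Psi=\Pi\Psi_1$. In the energy representation, the reality of $\langle\Psi,Tv\Psi\rangle$ gives

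$$
0=2\,\mathrm{Re}\int_I\langle\hat\Psi_1,\partial_\omega(L\hat\Psi_1)\rangle_S\,d\omega=\|\Psi\|^2+\langle\hat\Psi_1,L\hat\Psi_1\rangle_S\Big|_{\inf I}^{\sup I}.
$$

The boundary term is nonnegative: $L$ is positive at an upper edge and negative at a lower one, and an infinite end contributes zero. Hence $\Psi=0$ and $J$ is positive definite. A Hermitian equation of the form (15) follows, with $\eta(t)\to1$ far from the pulse.

Third, part of the result survives for a clock with $n+1$ equidistant levels of spacing $\Omega$, read with their uniform superposition. With the raising shift $S$, the rate is the form $\alpha=(S^\dagger HS-H)/\Omega$ on the lowest $n$ levels. Up to a phase, the conditional state is a polynomial in $e^{i\Omega t}$. If it vanishes at $t=s$, then $\Psi=(S-e^{i\Omega s})w$ with $w$ supported on those levels. Inserting $Sw=e^{i\Omega s}w+\Psi$ and using (1) gives $\langle w,\alpha w\rangle=0$. This shift identity and the preceding virial identity have relatives in the spectral theory of the Benjamin–Ono equation [19].

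For $\alpha>0$, conditioning is therefore injective on each eigenspace at every reading. Its isometric polar factor depends smoothly on $t$ and is generated by one Hermitian operator for the entire eigenspace. A finite clock may, however, have too small an eigenspace to supply every initial state. The two-spin model of Ref. [9] has $\alpha=1$ and doubly degenerate energies, so there every initial state occurs.

Two examples show that the threshold and the exponent cannot be improved. Both couple a spin with $H_S=0$ to the ideal clock at $E=0$. The first is $V=-\kappa\,\sigma_z\sin H_C$, for which $\ell=1$ and $\|V\|=\|[V,T]\|=\kappa$. The constraint becomes

$$
\dot\psi(t)=\tfrac12\kappa\,\sigma_z\,[\psi(t+1)-\psi(t-1)] . \tag{24}
$$

For $0\le\kappa<1$ the global states are the constants, and $\eta=1-\kappa\sigma_z$ degenerates as $\kappa\to1$. For every $\kappa>1$ the equation $\omega=\kappa\sin\omega$ has a positive root. Then $\sin(\omega t)|{\uparrow}\rangle$ is a nonzero global state that vanishes at $t=0$. The state at one reading no longer determines the history, so no state-independent propagator exists. The constant $1$ is thus sharp in both $\|[V,T]\|<1$ and $\ell\|V\|<1$.

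The second example is $V=i\,m(T)\,\mathcal P\,\sigma_z$, where $\mathcal P$ reverses the reading, $t\to-t$. We take $m(t)=k/(2t)$ for $0<t_1<|t|<t_2$ and $m=0$ otherwise, with $0<k<1$. Then $\alpha=1+2Tm(T)\mathcal P\sigma_z$, so that $a=1-k$, $b=1+k$, $\|V\|=k/(2t_1)$ and $\beta=2kt_2$. The constraint $\dot\psi(t)=m(t)\sigma_z\psi(-t)$ has the solutions

$$
\psi(t)=\exp\!\Big(\sigma_z\int_0^{|t|}m(t')\,dt'\Big)\,\phi .
$$

They are constant for $|t|>t_2$, so $J=|\psi(t_2)|^2$ and

$$
\eta(0)=\left(\frac{t_2}{t_1}\right)^{k\sigma_z}=\left(\frac{\beta\|V\|}{k^2}\right)^{k\sigma_z}. \tag{25}
$$

For every contrast $k$, both sides of (22) are attained up to a factor that depends only on $k$ and tends to $1$ as $k\to0$.

In this example the histories that start in the two eigenstates of $\sigma_x$ lose their orthogonality. No scalar normalization, such as that of Ref. [9], can make them obey a common Hermitian equation, so an operator-valued metric is unavoidable. For $t_2=\infty$, condition (i) still holds but (ii) fails. The spin components of $|\psi(t)|^2$ then scale as $|t|^{\pm k}$, and no conserved metric is uniformly bounded and invertible. Condition (ii) therefore cannot simply be dropped.

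In summary, a strictly positive and bounded rate makes relational evolution linear, local in time and solvable for every initial state. One further bounded commutator makes it unitary in the physical scalar product. Once the clock can run backwards, as in (24) with $\kappa>1$, single histories can still be described in the manner of Ref. [9], but a common law for them may not exist. This suggests asking whether the global states of such a clock split into forward and backward sectors, each with its own Schrödinger equation. We leave that question open.

---

[1] D. N. Page and W. K. Wootters, Phys. Rev. D **27**, 2885 (1983).

[2] V. Giovannetti, S. Lloyd, and L. Maccone, Phys. Rev. D **92**, 045033 (2015).

[3] P. A. Höhn, A. R. H. Smith, and M. P. E. Lock, Phys. Rev. D **104**, 066001 (2021).

[4] J. J. Halliwell and S. W. Hawking, Phys. Rev. D **31**, 1777 (1985).

[5] J. S. Briggs and J. M. Rost, Eur. Phys. J. D **10**, 311 (2000).

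[6] A. R. H. Smith and M. Ahmadi, Quantum **3**, 160 (2019).

[7] I. L. Paiva, A. Te'eni, B. Y. Peled, E. Cohen, and Y. Aharonov, Commun. Phys. **5**, 298 (2022).

[8] L. Hausmann, A. Schmidhuber, and E. Castro-Ruiz, Measurement events relative to temporal quantum reference frames, arXiv:2308.10967.

[9] S. Gemsheim and J. M. Rost, Phys. Rev. Lett. **131**, 140202 (2023), arXiv:2309.05159.

[10] S. Rijavec, Conditions for unitarity in timeless quantum theory, arXiv:2504.01579.

[11] L. Chataignier and A. R. H. Smith, Interacting quantum reference frames, arXiv:2610.28732.

[12] A. Semião and L. Chataignier, Relating approaches to interacting quantum clocks and systems, arXiv:2610.40791.

[13] E. Mourre, Commun. Math. Phys. **78**, 391 (1981).

[14] C. Gérard, J. Funct. Anal. **254**, 2707 (2008); S. Golénia and T. Jecko, A new look at Mourre's commutator theory, arXiv:math/0607275.

[15] A. I. Virozub and V. I. Matsaev, Funct. Anal. Appl. **8**, 1 (1974); A. S. Markus, *Introduction to the Spectral Theory of Polynomial Operator Pencils* (American Mathematical Society, 1988).

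[16] F. Finster, S. Murro, and G. Schmid, The Cauchy problem for symmetric hyperbolic systems with nonlocal potentials, preprint (2025).

[17] A. Mostafazadeh, Phys. Lett. B **650**, 208 (2007).

[18] D. Marolf, Group averaging and refined algebraic quantization: Where are we now?, arXiv:gr-qc/0011112.

[19] Y. Wu, SIAM J. Math. Anal. **48**, 1348 (2016); P. Gérard and T. Kappeler, Commun. Pure Appl. Math. **74**, 1685 (2021).
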